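\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{question}[thm]{Question}

\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\PP{{\mathbf P}}
\def\cO{\mathcal{O}}
\def\cD{\mathcal{D}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fd{\mathfrak{d}}
\def\ta{\widetilde{\alpha}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The minimal exponent of a family of quadrics via log discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
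For a hypersurface defined by a family of quadratic forms with arbitrary degenerations, we give a valuative formula for the minimal exponent and construct a log resolution whose numerical data compute it. We apply this to the higher singularities of complete intersections of quadrics.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be a hypersurface in a smooth, irreducible complex variety $X$. By a log resolution of $(X,Z)$ we mean a proper morphism $\pi\colon Y\to X$ from a smooth variety, which is an isomorphism over $X\smallsetminus Z$, and such that $\pi^*(Z)=\sum_ia_iE_i$ has simple normal crossings. If $K_{Y/X}=\sum_ik_iE_i$, then the log canonical threshold is given by
\begin{equation}\label{eq_lct}
\lct(X,Z)=\min_i\frac{k_i+1}{a_i}.
\end{equation}

Saito's \emph{minimal exponent} $\ta(Z)$ (see \cite{Saito}) refines this invariant: we have $\lct(X,Z)=\min\{\ta(Z),1\}$ by \cite[Section~10]{Kollar}, and the values larger than $1$ govern the higher Du Bois and higher rational properties of $Z$. One would like to have a formula like (\ref{eq_lct}) for it. If $Z$ is reduced and its strict transform is smooth, then \cite[Corollary~D]{MP} gives
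\begin{equation}\label{eq_Lichtin}
\ta(Z)\geq\min_{E_i\ \text{exceptional}}\frac{k_i+1}{a_i}.
\end{equation}
Koll\'ar observed that the right-hand side varies with $\pi$. Indeed, blowing up the intersection of $E_i$ with the strict transform produces the quotient $\frac{k_i+2}{a_i+1}$, and repeating this brings the minimum arbitrarily close to $1$ whenever it was larger than $1$. For this reason, Chen and Musta\c{t}\u{a} \cite{CM} set aside the numerical data and described $\ta(Z)$ through higher direct images of sheaves of log forms. Koll\'ar's observation, however, leaves open the following possibility.

\begin{question}\label{question}
If $Z$ is reduced and singular, can one choose $\pi$ so that (\ref{eq_Lichtin}) is an equality?
\end{question}

In this note we give a positive answer, together with a closed formula for $\ta(Z)$, for all families of quadrics. We do not settle the question for arbitrary hypersurfaces.

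\bigskip

The setting is the following. Let $W$ be a smooth, irreducible complex variety, let $Q$ be a symmetric $r\times r$ matrix of regular functions on $W$, and let $g_1,\ldots,g_m\in\cO_W(W)$ generate the ideal $\fa$. We consider the hypersurface $Z$ in $X=W\times\A^r\times\A^m$ defined by
\begin{equation}\label{eq_f}
f(w,v,y)=v^TQ(w)v+\sum_{j=1}^my_jg_j(w).
\end{equation}
The main case is $m=0$, when $\fa=0$. We assume that $f\neq 0$ and that $\fa\neq\cO_W$ (the latter is equivalent to $Z$ being singular). There are no other hypotheses. In particular, the loci where $Q$ drops rank may have any codimension and any singularities.

For a valuation $\nu$ on $W$, we denote by $A_W(\nu)$ its log discrepancy, and by
$$0\leq e_1(\nu)\leq\ldots\leq e_r(\nu)\leq\infty$$
the values of the elementary divisors of $Q$ over the valuation ring. Thus $e_1(\nu)+\ldots+e_k(\nu)$ is the value of $\nu$ on the ideal of $k\times k$ minors of $Q$. We put
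$$\gamma(\nu)=A_W(\nu)+\frac12\sum_{i=1}^r\max\big\{1-e_i(\nu),0\big\}.$$

\begin{thm}\label{thm_formula}
If $Z$ is defined by (\ref{eq_f}), then
$$\ta(Z)=\min\big\{\gamma(\nu)\mid\nu(\fa)\geq1\big\},$$
where $\nu$ runs over the trivial valuation and the positive multiples of the valuations given by divisors over $W$.
\end{thm}

\begin{thm}\label{thm_optimal}
If, in addition, $Z$ is reduced, then $(X,Z)$ has a log resolution on which the strict transform of $Z$ is smooth and
$$\ta(Z)=\min_{E_i\ \text{\rm exceptional}}\frac{k_i+1}{a_i}.$$
\end{thm}

For $f=h(w)(v_1^2+v_2^2)$, the minimum in Theorem~\ref{thm_formula} is the valuative expression for $\lct(h)$. For $r=0$, the theorem reduces to Musta\c{t}\u{a}'s formula $\ta(\sum_jy_jg_j)=\lct(\fa)$ from \cite{Mustata}, which is the closest earlier result. Note that every $\nu$ with $\nu(\fa)\geq 1$ gives an upper bound for $\ta(Z)$. As discussed in \cite{Mustata2}, few upper bounds for minimal exponents larger than $1$ are known.

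Our application concerns the minimal exponent of a local complete intersection, introduced in \cite{CDMO}. This has been computed for cones over smooth complete intersections in \cite{CDM2}, and under nondegeneracy assumptions in \cite{Lee}. For quadrics we need no assumption on the singularities.

\begin{thm}\label{thm_ci}
Let $V\subset\PP^{r-1}$ be a complete intersection of $c$ quadrics, let $C\subset\A^r$ be the cone over $V$, and let $W\simeq\PP^{c-1}$ be the linear system spanned by these quadrics.
\begin{enumerate}
\item[i)] We have $\ta(C)=\min\big\{\tfrac r2,\ta(V)\big\}=\min_\nu\gamma(\nu)$, where $\gamma$ is defined using the family of quadrics over $W$.
\item[ii)] We have $\ta(V)\geq\frac r2$ (respectively, $\ta(V)>\frac r2$) if and only if the discriminant $\Delta\subseteq W$ is a divisor and $(W,\frac12\Delta)$ is log canonical (respectively, klt).
\end{enumerate}
In particular, if $r=2c+2k$ for an integer $k\geq0$, then the two conditions on $\Delta$ hold if and only if $V$ has $k$-Du Bois singularities and $k$-rational singularities, respectively.
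\end{thm}

\medskip

Let us outline the proofs. If $Q$ is diagonal, with entries $\lambda_i$, then it is natural to resolve the ideal $(\lambda_1v_1^2,\ldots,\lambda_rv_r^2)+\fa$, rather than $Z$. A group acting on $X$ preserves this ideal and moves $f$ among its general members. Hence what remains of $Z$ on an equivariant resolution is already transversal to the boundary, and the blow-ups in Koll\'ar's observation are never needed. In general, $Q$ can be diagonalized only locally on a modification. The main point is that the resulting ideals glue after taking integral closures, and that the modification can be confined to the inverse image of $Z$. Together with (\ref{eq_Lichtin}), this bounds $\ta(Z)$ from below.

For the upper bound, we use the classical relation between Bernstein-Sato polynomials, Archimedean zeta functions, and oscillatory integrals (see \cite{Igusa}, and \cite{DLY} for a much more precise statement, which we do not need). When $\ta(Z)>1$, the usual obstacle is cancellation in the oscillatory integral. Here, integration against a Gaussian in the variables $v$ and $y$ leaves a positive integrand on $W$, so every valuation contributes.

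Section~\ref{sec_background} contains the preliminaries. The log resolution is constructed in Section~\ref{sec_resolution}, and Theorems~\ref{thm_formula} and \ref{thm_optimal} are proved in Section~\ref{sec_description}. We treat complete intersections of quadrics in the last section.

\section{Background concerning the minimal exponent, valuations, and symmetric matrices}\label{sec_background}

If $f$ is a nonzero, noninvertible function on a smooth affine variety $X$, its Bernstein-Sato polynomial $b_f(s)$ is the monic generator of the ideal of those $b(s)$ for which $b(s)f^s\in\cD_X[s]f^{s+1}$. We can write $b_f(s)=(s+1)\widetilde b_f(s)$, and the roots of $\widetilde b_f$ are negative rational numbers. The largest of them is $-\ta(Z)$, by definition. We put $\ta(Z)=\infty$ if $Z$ is smooth or empty. For arbitrary $X$, one takes the minimum over an affine open cover. The minimal exponent can only increase on passing to an open subset, and it is unchanged by taking the product with a smooth variety.

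In what follows, a \emph{valuation on $W$} is either the trivial valuation of $\C(W)$, or $\nu=t\cdot\ord_F$, where $t>0$ and $F$ is a prime divisor on a smooth variety $W'$ with a birational morphism to $W$. The log discrepancy $A_W(\nu)$ is $0$ in the first case and $t\big(1+\ord_F(K_{W'/W})\big)$ in the second. The zero ideal has value $\infty$. The restriction to $\C(W)$ of a valuation on $X=W\times\A^{r+m}$ is a valuation on $W$ in this sense (see \cite[Lemma~4.1]{BHJ}).

We write $I_k(Q)$ for the ideal of $k\times k$ minors of $Q$, with $I_0(Q)$ the unit ideal.

\begin{lem}\label{lem_diag}
Let $Q$ be a symmetric $r\times r$ matrix over a local domain $R\supseteq\C$. If $I_1(Q),\ldots,I_k(Q)$ are nonzero principal ideals, then there is $P\in\GL_r(R)$ such that
$$P^TQP=\diag(\lambda_1,\ldots,\lambda_k)\oplus Q',$$
where $\lambda_1\mid\lambda_2\mid\cdots\mid\lambda_k$ and $\lambda_k$ divides all entries of $Q'$. We have $I_k(Q)=(\lambda_1\cdots\lambda_k)$ and $I_{k+1}(Q)=I_k(Q)\cdot I_1(Q')$. Moreover, the entries of $P$ can be taken in the field generated by the entries of $Q$.
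\end{lem}

\begin{proof}
The formulas for the ideals of minors follow from the divisibility conditions. Arguing by induction, suppose that we have such a decomposition with $k-1$ diagonal entries. Since $I_k(Q)$ is nonzero and principal, so is $I_1(Q')$, and since $R$ is local, it is generated by an entry $Q'_{ab}$. If no diagonal entry generates it, then $Q'_{aa}+2Q'_{ab}+Q'_{bb}$ does. After a change of basis with integer coefficients, we may thus assume that the first diagonal entry is a generator. We use it to clear its row and column.
\end{proof}

In particular, $Q$ can be diagonalized over the valuation ring of any valuation $\nu$ on $W$, with diagonal entries of values $e_1(\nu),\ldots,e_r(\nu)$.

From now on, $f$ is as in (\ref{eq_f}). Let $\fc\subseteq\cO_X$ be the ideal generated by $\fa$ and by the entries of $Qv$, that is, by the partial derivatives of $f$ with respect to $v$ and $y$. Since $f\in\fc$, this ideal is nonzero and
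$$Z_{\rm sing}\subseteq V(\fc)\subseteq Z.$$
Given a valuation $\mu$ on $X$, let $R_\mu$ be the valuation ring of its restriction to $\C(W)$. We can write $v^TQv=\sum_i\lambda_iu_i^2$, with $\lambda_i\in R_\mu$ and $u=P^{-1}v$ for some $P\in\GL_r(R_\mu)$. We put
$$\beta(\mu)=\min\big\{\mu(\lambda_1u_1^2),\ldots,\mu(\lambda_ru_r^2),\mu(\fa)\big\}.$$

\begin{lem}\label{lem_beta}
The number $\beta(\mu)$ does not depend on the diagonalization, and
$$\mu(\fc)\leq\beta(\mu)\leq2\mu(\fc).$$
\end{lem}

\begin{proof}
Consider two diagonalizations $D=\diag(\lambda_i)$ and $D'=\diag(\lambda_i')$, so that $D'=S^TDS$ and $u=Su'$ for some $S\in\GL_r(R_\mu)$. The equality $DS=(S^T)^{-1}D'$ shows that $\lambda_iS_{ij}\in\lambda'_jR_\mu$. Therefore
$$\mu(\lambda_iu_i^2)\geq\min_j\mu\big(\lambda_iS_{ij}^2(u'_j)^2\big)\geq\min_j\mu\big(\lambda'_j(u'_j)^2\big),$$
and the first assertion follows by symmetry. For the second one, note that $P^TQv=Du$, so $\mu(\fc)$ is the minimum of $\mu(\fa)$ and of the $\mu(\lambda_iu_i)$, while $\mu(\lambda_iu_i)\leq\mu(\lambda_iu_i^2)\leq2\mu(\lambda_iu_i)$.
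\end{proof}

\begin{lem}\label{lem_discrepancy}
Suppose that $N=\beta(\mu)$ is positive, and let $\nu=\frac1N\mu\vert_{\C(W)}$. Then $\nu(\fa)\geq1$ and $A_X(\mu)\geq N\gamma(\nu)$.
\end{lem}

\begin{proof}
The definition of $\beta(\mu)$ gives $\nu(\fa)\geq1$ and
$$\mu(u_i)\geq\tfrac N2\max\{1-e_i(\nu),0\}\quad\text{for all}\quad i.$$
It is thus enough to show that $A_X(\mu)\geq A_W(\mu\vert_{\C(W)})+\sum_i\mu(u_i)$.

Suppose first that $\mu\vert_{\C(W)}=t\cdot\ord_F$, with $F\subset W'$. After shrinking $W'$ around the generic point of $F$, we may assume that $F$ is smooth, that $K_{W'/W}=k_FF$, and that $P$ is regular and invertible on $W'$. The valuation $\mu$ has a center on $X'=W'\times\A^{r+m}$. The inverse image of $F$ and the divisors defined by $u_1,\ldots,u_r$ form a reduced simple normal crossing divisor on $X'$, hence $A_{X'}(\mu)\geq t+\sum_i\mu(u_i)$. Since $A_X(\mu)=A_{X'}(\mu)+tk_F$, we are done. If $\mu\vert_{\C(W)}$ is trivial, the same argument applies with $W'$ an open subset of $W$ and with $F$ omitted.
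\end{proof}

\section{The construction of the log resolution}\label{sec_resolution}

The following is our main technical result.

\begin{thm}\label{thm_resolution}
There is a log resolution $\pi\colon Y\to X$ of $(X,Z)$, which is an isomorphism over $X\smallsetminus V(\fc)$, and a decomposition $\pi^*(Z)=B+H$ into effective divisors such that:
\begin{enumerate}
\item[i)] The support of $B$ is $\pi^{-1}(V(\fc))$, and $\ord_E(f)=\beta(\ord_E)$ for every component $E$ of $B$.
\item[ii)] The divisor $H$ is smooth and has no component in common with $B$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: a partial diagonalization.} We write $I_k=I_k(Q)\cdot\cO_X$ and define the ideals
$$\fd_0=\cO_X\quad\text{and}\quad\fd_k=I_k+\fc^3\fd_{k-1}\quad\text{for}\quad1\leq k\leq r.$$
Let $X_1$ be the normalized blow-up of $X$ along $\fd_1\cdots\fd_r$. Each $\fd_k$ becomes invertible on $X_1$, and $X_1\to X$ is an isomorphism over $X\smallsetminus V(\fc)$.

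Fix $x\in X_1$. An invertible ideal in a local ring which is the sum of two ideals is equal to one of them. In $\cO_{X_1,x}$ we thus have, for each $j$, either $\fd_j=I_j$ or $\fd_j=\fc^3\fd_{j-1}$. Let $k\leq r$ be maximal such that $\fd_j=I_j$ for all $j\leq k$. If $k<r$, then $I_{k+1}\subseteq\fc^3I_k$. By Lemma~\ref{lem_diag}, there is $P\in\GL_r(\cO_{X_1,x})$, with entries in $\C(W)$, such that in the coordinates $u=P^{-1}v=(u_1,\ldots,u_k,u')$ we have
\begin{equation}\label{eq_local}
f=\sum_{i=1}^k\lambda_iu_i^2+(u')^TQ'u'+\sum_{j=1}^my_jg_j,\quad\text{with}\quad I_1(Q')\subseteq\fc^3\cdot\cO_{X_1,x}.
\end{equation}
We choose an open neighborhood $U$ of $x$ which lies over an affine open subset $W_0\subseteq W$, on which $P$ and $P^{-1}$ are regular, and on which the inclusion in (\ref{eq_local}) holds.

Let $R\subseteq\C(W)$ be the $\cO_W(W_0)$-algebra generated by the entries of $P$ and $P^{-1}$. Let $X'={\rm Spec}(R)\times\A^{r+m}$, and let $X_1'$ be its normalized blow-up along $\fd_1\cdots\fd_r$. The universal properties of blow-up and normalization give a birational morphism $X_1'\to X_1$, as well as a section of it over $U$. Hence $U$ is identified with an open subset of $X_1'$.

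\smallskip

\emph{Step 2: the ideal to be resolved.} On $X'$ we consider
$$\fb'=(\lambda_1u_1^2,\ldots,\lambda_ku_k^2)+\fa+\fc^3.$$
We claim that $\mu(\fb')=\beta(\mu)$ for every valuation $\mu$ on $X$ that has a center on $U$. Indeed, $P\in\GL_r(R_\mu)$, so we can compute $\beta(\mu)$ by diagonalizing $Q'$ over $R_\mu$. By (\ref{eq_local}), the new diagonal entries have value at least $3\mu(\fc)$, hence $\beta(\mu)\geq\mu(\fb')$. The opposite inequality holds because $3\mu(\fc)\geq\beta(\mu)$ by Lemma~\ref{lem_beta}.

The integral closure of an ideal on a normal variety is determined by divisorial valuations. Since $\beta$ is independent of all choices, the integral closures of the ideals $\fb'\cdot\cO_U$ glue to a coherent ideal $\fb$ on $X_1$. By (\ref{eq_local}) and Lemma~\ref{lem_beta}, we have
\begin{equation}\label{eq_inclusions}
f\in\fb\quad\text{and}\quad\fc^2\cdot\cO_{X_1}\subseteq\fb\subseteq\overline{\fc\cdot\cO_{X_1}}.
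\end{equation}

We now apply functorial resolution of singularities to $X_1$, followed by functorial principalization of the inverse image of $\fb$. Both procedures commute with smooth morphisms, and therefore with open immersions and with actions of algebraic groups (see \cite[Theorems~3.35 and 3.36, and Proposition~3.9.1]{KollarBook}). We obtain $\pi\colon Y\to X$, with $Y$ smooth and $\fb\cdot\cO_Y=\cO_Y(-B)$ for a simple normal crossing divisor $B$. Over $X\smallsetminus V(\fc)$, the variety $X_1$ is smooth and $\fb$ is trivial, so $\pi$ is an isomorphism there. By (\ref{eq_inclusions}), the support of $B$ is $\pi^{-1}(V(\fc))$, and $H=\pi^*(Z)-B$ is effective.

\smallskip

\emph{Step 3: transversality.} Since $Z_{\rm sing}\subseteq V(\fc)$, the divisor $H$ is smooth away from $B$. Consider a point $p\in B\cap H$, lying over an open subset $U$ as above.

The connected group $G={\mathbf G}_m^k\times{\mathbf G}_a^m$ acts on $X'$ by rescaling $u_1,\ldots,u_k$ and translating $y_1,\ldots,y_m$. It preserves $\fa$ and the ideals $I_j$, which come from $W$. It also preserves $\fc$, which is generated on $X'$ by $\fa$, the $\lambda_iu_i$, and the entries of $Q'u'$. Hence it preserves all the $\fd_j$, as well as $\fb'$. The action thus lifts to $X_1'$ and to its functorial resolution, which agrees with $Y$ over $U$. It follows that $u_i\partial_{u_i}$, for $i\leq k$, and $\partial_{y_j}$ are regular vector fields on $Y$ around $p$. Since $G$ is connected, they are tangent to every component of $B$.

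Let $b$ be an equation of $B$ at $p$, and write $f=hb$. The ideal $\fb'\cdot\cO_{Y,p}$ has integral closure $(b)$, so it is equal to $(b)$. By (\ref{eq_inclusions}), $\fc^3\cdot\cO_{Y,p}$ is contained in $b\cdot{\mathfrak m}_p$, where ${\mathfrak m}_p$ is the maximal ideal. Therefore $(b)$ is generated by one of the functions
$$u_i\partial_{u_i}(f)=2\lambda_iu_i^2\quad\text{or}\quad\partial_{y_j}(f)=g_j.$$
Let $\xi$ be the corresponding vector field. We have $\xi(f)=\xi(h)b+h\xi(b)$, with $\xi(b)\in(b)$ and $h(p)=0$, so $\xi(h)$ is invertible at $p$. As $\xi$ is tangent to all components of $B$, the function $h$ and the equations of the components of $B$ through $p$ are part of a system of coordinates at $p$.

This proves ii) and shows that $B+H$ has simple normal crossings. Finally, if $E$ is a component of $B$, then $\ord_E(f)=\ord_E(\fb)=\beta(\ord_E)$.
\end{proof}

For an open subset $X_0\subseteq X$, let $\delta(X_0)$ be the minimum of $A_X(\ord_E)/\ord_E(f)$ over the components $E$ of $B$ whose image meets $X_0$. If there is no such component, we put $\delta(X_0)=\infty$.

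\begin{cor}\label{cor_lower}
For every open subset $X_0\subseteq X$, we have $\ta(Z\cap X_0)\geq\delta(X_0)$. If $\delta(X)>1$, then $H$ is the strict transform of $Z$, and the components of $B$ are precisely the exceptional divisors.
\end{cor}

\begin{proof}
We work over $X_0$. If $\delta(X_0)=\infty$, then $Z\cap X_0$ is smooth or empty. If $\delta(X_0)\leq1$, then (\ref{eq_lct}) shows that $\delta(X_0)$ is the log canonical threshold, which is at most the minimal exponent. In the remaining case, every component of $B$ is exceptional, since a prime divisor on $X$ has log discrepancy $1$. No component of $H$ is exceptional, because $\pi$ is an isomorphism away from $B$. Hence $Z\cap X_0$ is reduced, with smooth strict transform $H$, and we can apply (\ref{eq_Lichtin}).
\end{proof}

\section{The description of the minimal exponent}\label{sec_description}

In order to prove the upper bound, we assume for now that $W$ is affine and carries an algebraic system of coordinates. All integrals are taken with respect to the Lebesgue measure given by these coordinates and by $v$ and $y$. Let $\Phi$ be a smooth function on $X$ whose support lies over a compact subset of $W$, and which decreases rapidly in $(v,y)$, together with all its derivatives. For $\re(s)>0$, we put
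$$\zeta_\Phi(s)=\int_X|f|^{2s}\Phi.$$
The next lemma is Bernstein's argument for analytic continuation.

\begin{lem}\label{lem_Bernstein}
The function $\zeta_\Phi(s)/\Gamma(s+1)$ extends holomorphically to $\re(s)>-\ta(Z)$. If $\Phi$ has compact support contained in a Zariski open subset $X_0$, then it extends to $\re(s)>-\ta(Z\cap X_0)$.
\end{lem}

\begin{proof}
For every $\ell\geq1$ there is an algebraic differential operator $P_\ell(s)$ such that
$$b_f(s)\cdots b_f(s+\ell-1)f^s=P_\ell(s)f^{s+\ell}.$$
Its coefficients are polynomials in $s$, $v$, and $y$. Multiplying by $\overline f^{\,s}$ and integrating by parts, we obtain, for $\re(s)\gg0$,
$$\frac{\Gamma(s+\ell+1)}{\Gamma(s+1)}\prod_{j=0}^{\ell-1}\widetilde b_f(s+j)\cdot\zeta_\Phi(s)=\int_Xf^\ell|f|^{2s}\,P_\ell(s)^T\Phi.$$
The right-hand side is holomorphic for $\re(s)>-\ell/2$, and the product of the $\widetilde b_f(s+j)$ does not vanish for $\re(s)>-\ta(Z)$. Since $\ell$ is arbitrary, the first assertion follows. For the second one, we use a partition of unity and argue in the same way on affine open subsets of $X_0$.
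\end{proof}

We will also use Landau's theorem: the Mellin transform of a positive measure on $(0,\infty)$ is singular at each finite real endpoint of its strip of convergence (see \cite[Chapter~II, Theorem~5b]{Widder}).

Let $\varphi\geq0$ be a smooth function with compact support on $W$, and take
$$\Phi=\varphi(w)e^{-|v|^2-|y|^2}.$$
For $a\in\C$, we have the Gaussian integrals
$$\int_\C e^{-|z|^2+i\re(az^2)}=\frac{\pi}{\sqrt{1+|a|^2}}\quad\text{and}\quad\int_\C e^{-|z|^2+i\re(az)}=\pi e^{-|a|^2/4}.$$
By the Autonne-Takagi factorization, a unitary change of variables diagonalizes any complex quadratic form, with its singular values as coefficients. It follows that for $\lambda\in\C$ with $|\lambda|=\rho$, the integral $\int_Xe^{i\re(\lambda f)}\Phi$ is equal to
\begin{equation}\label{eq_I}
I(\rho)=\pi^{r+m}\int_W\det\big(1+\rho^2Q^*Q\big)^{-1/2}\exp\Big(-\tfrac{\rho^2}{4}\sum_j|g_j|^2\Big)\varphi.
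\end{equation}
The essential point is that the integrand is nonnegative. We consider
$$M(s)=\int_0^\infty I(\rho)\rho^{2s-1}d\rho.$$

\begin{lem}\label{lem_Mellin}
For $0<s<\lct(X,Z)$, we have
\begin{equation}\label{eq_Mellin}
M(s)=2^{2s-1}\Gamma(s)\cdot\frac{\zeta_\Phi(-s)}{\Gamma(1-s)}.
\end{equation}
Moreover, the integral defining $M(s)$ converges for $0<s<\ta(Z)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem_Bernstein} and Landau's theorem, the integral defining $\zeta_\Phi(-s)$ converges for $s<\min\{1,\ta(Z)\}$. Writing $e^{-t|z|^2}$ as the Fourier transform of a Gaussian, we get
$$\int_Xe^{-t|f|^2}\Phi=\frac1{2t}\int_0^\infty e^{-\rho^2/4t}I(\rho)\rho\,d\rho\quad\text{for}\quad t>0.$$
We multiply by $t^{s-1}$, integrate over $t>0$, and exchange the order of integration, all integrands being nonnegative. Since
$$\int_0^\infty t^{s-2}e^{-\rho^2/4t}dt=(\rho^2/4)^{s-1}\Gamma(1-s)\quad\text{for}\quad s<1,$$
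we obtain (\ref{eq_Mellin}). By Lemma~\ref{lem_Bernstein}, the right-hand side of (\ref{eq_Mellin}) is holomorphic for $0<\re(s)<\ta(Z)$. As $I\geq0$, Landau's theorem gives the last assertion.
\end{proof}

\begin{lem}\label{lem_estimate}
If $\nu$ is a valuation on $W$ with $\nu(\fa)\geq1$, then for a suitable $\varphi$ there is $\epsilon>0$ such that $I(\rho)\geq\epsilon\rho^{-2\gamma(\nu)}$ for $\rho\gg0$. In particular, $M(s)$ diverges for $s\geq\gamma(\nu)$.
\end{lem}

\begin{proof}
Suppose that $\nu=t\cdot\ord_F$, with $F\subset W'$, and choose $\varphi$ positive at the image of a general point $p\in F$. Let $z_1,\ldots,z_d$ be coordinates centered at $p$ such that $z_1$ defines $F$. We fix a small $\eta>0$ and restrict the integral in (\ref{eq_I}) to the image of the region
$$|z_1|\leq\rho^{-t},\quad|z_2|,\ldots,|z_d|\leq\eta.$$
Since $W'\to W$ is birational, this image has measure at least a positive constant times $\rho^{-2A_W(\nu)}$. On it, we have $g_j=O(\rho^{-1})$, and every $k\times k$ minor of $Q$ is $O(\rho^{-e_1(\nu)-\ldots-e_k(\nu)})$. Therefore
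$$\det(1+\rho^2Q^*Q)=\sum_{k=0}^r\rho^{2k}\big\|{\wedge^k}Q\big\|^2=O\big(\rho^{2\sum_i\max\{1-e_i(\nu),0\}}\big),$$
where $\|{\wedge^k}Q\|^2$ is the sum of the squared absolute values of the $k\times k$ minors. This gives the estimate. If $\nu$ is trivial, then $\fa=0$, and the same computation applies on a fixed ball in $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_formula}]
Let $W$ be arbitrary again, and let $\nu$ be a valuation on $W$ with $\nu(\fa)\geq1$. We choose an affine open subset of $W$ that carries coordinates and meets the center of $\nu$. Restricting to it can only increase the minimal exponent, so Lemmas~\ref{lem_Mellin} and \ref{lem_estimate} give $\ta(Z)\leq\gamma(\nu)$.

On the other hand, $B\neq0$ since $Z$ is singular. Let $E$ be a component of $B$ that computes $\delta(X)$, and let $\nu_E$ be the valuation associated to $\ord_E$ in Lemma~\ref{lem_discrepancy}. That lemma, Theorem~\ref{thm_resolution}i), and Corollary~\ref{cor_lower} give $\nu_E(\fa)\geq1$ and
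\begin{equation}\label{eq_chain}
\ta(Z)\geq\delta(X)\geq\gamma(\nu_E)\geq\ta(Z).
\end{equation}
Hence equality holds throughout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_optimal}]
If $\ta(Z)>1$, then the resolution in Theorem~\ref{thm_resolution} has the required properties, by (\ref{eq_chain}) and Corollary~\ref{cor_lower}. If $\ta(Z)\leq1$, then any log resolution with smooth strict transform works. Indeed, by (\ref{eq_lct}) and (\ref{eq_Lichtin}), the minimum over the exceptional divisors lies between $\lct(X,Z)$ and $\ta(Z)$, and these two numbers are equal.
\end{proof}

\section{An application to complete intersections of quadrics}

In this section we take $m=0$, so $f=v^TQv$. Let $X^\circ=W\times(\A^r\smallsetminus\{0\})$ and $Z^\circ=Z\cap X^\circ$, and let $\Delta\subseteq W$ be defined by $\det(Q)$.

\begin{prop}\label{prop_punctured}
With the above notation, the following hold:
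\begin{enumerate}
\item[i)] $\ta(Z)=\min\big\{\frac r2,\ta(Z^\circ)\big\}$.
\item[ii)] $\ta(Z^\circ)\geq\frac r2$ if and only if $\det(Q)\neq0$ and $(W,\frac12\Delta)$ is log canonical.
\item[iii)] $\ta(Z^\circ)>\frac r2$ if and only if $\det(Q)\neq0$ and $(W,\frac12\Delta)$ is klt.
\end{enumerate}
\end{prop}

\begin{proof}
All assertions are local on $W$, so we may use the setting of the previous section. Since $f$ is homogeneous of degree $2$ in $v$, polar coordinates show that for every $\varphi$ there is a function $S(s)$ such that
$$\int_X|f|^{2s}\varphi(w)\chi(|v|^2)=S(s)\cdot\int_0^\infty\chi(t)t^{r+2s-1}dt,$$
both for $\chi(t)=e^{-t}$ and for smooth $\chi$ with compact support in $(0,\infty)$. In the latter case, $\chi$ can be chosen so that the last integral is nonzero at any given $s$. Lemma~\ref{lem_Bernstein} then shows that $S(s)/\Gamma(s+1)$ is holomorphic for $\re(s)>-\ta(Z^\circ)$. Taking $\chi(t)=e^{-t}$ and using (\ref{eq_Mellin}), we see that
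\begin{equation}\label{eq_radial}
M(s)/\Gamma(r-2s)\quad\text{extends holomorphically to}\quad0<\re(s)<\ta(Z^\circ).
\end{equation}
By Landau's theorem, $M(s)$ converges for $0<s<\min\{\frac r2,\ta(Z^\circ)\}$. Lemma~\ref{lem_estimate} and Theorem~\ref{thm_formula} now give the inequality ``$\geq$" in i). The opposite one holds because $Z^\circ$ is open in $Z$, and $\gamma\leq\frac r2$ at the trivial valuation.

By i) and Theorem~\ref{thm_formula}, we have $\ta(Z^\circ)\geq\frac r2$ if and only if $\gamma(\nu)\geq\frac r2$ for all $\nu$. For the trivial valuation, this says that $\det(Q)\neq0$. When this is the case, we have
\begin{equation}\label{eq_disc}
\gamma(\nu)\geq\tfrac r2+A_W(\nu)-\tfrac12\nu(\det Q),
\end{equation}
with equality after replacing $\nu$ by a small positive multiple. This proves ii).

Suppose now that $\det(Q)\neq0$ and that $(W,\frac12\Delta)$ is klt. Let $E$ be a component of $B$ whose image meets $X^\circ$. The valuation $\nu_E$ associated to $\ord_E$ in Lemma~\ref{lem_discrepancy} is nontrivial. Otherwise, all $\lambda_i$ would have value $0$, and $\beta(\ord_E)>0$ would force the center of $E$ to lie in the zero section. It follows from Lemma~\ref{lem_discrepancy} and (\ref{eq_disc}) that $\delta(X^\circ)>\frac r2$, so $\ta(Z^\circ)>\frac r2$ by Corollary~\ref{cor_lower}.

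Conversely, suppose that $\ta(Z^\circ)>\frac r2$. By (\ref{eq_radial}), the function $(r-2s)M(s)$ has a finite limit $L$ when $s$ increases to $\frac r2$. The function
$$\rho^rI(\rho)=\pi^r\int_W\det(\rho^{-2}+Q^*Q)^{-1/2}\varphi$$
is nondecreasing in $\rho$. Integrating over $\rho\geq\rho_0$, we deduce that
$$(r-2s)M(s)\geq\rho_0^{2s}I(\rho_0)\quad\text{for all}\quad\rho_0>0\quad\text{and}\quad0<s<\tfrac r2.$$
Hence $\rho_0^rI(\rho_0)\leq L$ for all $\rho_0$, and monotone convergence gives $\int_W|\det Q|^{-1}\varphi<\infty$. Since this holds for every $\varphi$, we conclude that $\det(Q)\neq0$ and that $(W,\frac12\Delta)$ is klt.
\end{proof}

We need two facts about a local complete intersection $V$ of pure codimension $c$ in a smooth variety $T$. First, if $V$ is defined by $q_1,\ldots,q_c$, then $\ta(V)$ is the minimal exponent of the hypersurface defined by $\sum_jw_jq_j$ in $T\times(\A^c\smallsetminus\{0\})$, by \cite[Theorem~1.1]{CDMO}. Second, $V$ has $k$-Du Bois singularities if and only if $\ta(V)\geq c+k$ (see \cite{MP2} and \cite{CDMO}), and it has $k$-rational singularities if and only if $\ta(V)>c+k$ (see \cite{CDM}).

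\begin{proof}[Proof of Theorem~\ref{thm_ci}]
Let $q_1,\ldots,q_c$ be the quadratic forms defining $V$, and write $\sum_jw_jq_j(v)=v^TQ(w)v$. Over each standard chart of $W=\PP^{c-1}$, this is a function of the form (\ref{eq_f}), with $m=0$. The numbers $e_i(\nu)$ do not depend on the chart, and the corresponding hypersurfaces glue to $Z\subset W\times\A^r$. Since the minimal exponent is local and is unchanged by taking the product with ${\mathbf G}_m$, the first fact above gives
$$\ta(C)=\ta(Z)\quad\text{and}\quad\ta(V)=\ta(Z^\circ).$$
Assertions i) and ii) thus follow from Theorem~\ref{thm_formula} and Proposition~\ref{prop_punctured}, applied on the charts. The last assertion follows from the second fact.
\end{proof}

\begin{eg}
Suppose that $c=2$ and that the pencil contains a smooth quadric. A nontrivial valuation on $\PP^1$ has the form $t\cdot\ord_p$. If $n_1\geq\ldots\geq n_\ell\geq1$ are the entries of the Segre symbol at $p$, that is, the nonzero $e_i(\ord_p)$, then
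$$\gamma(t\cdot\ord_p)=\tfrac r2+t-\tfrac12\sum_{i=1}^\ell\min\{tn_i,1\}.$$
This function is piecewise linear in $t$, with breaks at the points $1/n_j$. Therefore $\ta(C)$ is the minimum of $\frac r2$ and of the numbers
$$\frac{r-j}{2}+\frac{2-n_{j+1}-\ldots-n_\ell}{2n_j}\quad\text{for}\quad1\leq j\leq\ell,$$
taken over all singular members $p$ of the pencil.
\end{eg}

\end{document}
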